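# The invariant local trace formula for covers of $p$-adic groups: test functions of optimal Sobolev regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tilde G$ be a finite central cover of a connected reductive group $G$ over a $p$-adic field, and let $P_0$ be a minimal parabolic subgroup. The invariant local trace formula for $\tilde G$ is known for Schwartz–Harish-Chandra functions, which are locally constant. We prove it, with both sides absolutely convergent, on logarithmically weighted $L^2$-Sobolev spaces of every order $s\ge\frac12\dim G/P_0$. For smaller $s$ we show that its terms do not all extend continuously. The theorem appears to be new even for linear groups.

MSC classification: **11F72**, 22E50.

## 1. Introduction

Let $F$ be a finite extension of $\mathbb Q_p$ with residue field of order $q$. Let $G$ be a connected reductive $F$-group and $\tilde G\to G(F)$ a cover with kernel $\mu_m$. Extending Arthur's work [Ar91, Ar94], W.-W. Li proved the invariant local trace formula [Li, Théorème 5.8.6]:

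$$\int_{T_{\rm disc}(\tilde G)} i(\tau)\,\overline{\Theta(\tau,f_1)}\,\Theta(\tau,f_2)\,d\tau=\sum_{M\in\mathcal L(M_0)}\frac{|W_0^M|}{|W_0^G|}(-1)^{\dim A_M/A_G}\int_{\Gamma_M} I_{\tilde M}(\gamma,\bar f_1\otimes f_2)\,d\gamma. \tag{1}$$

Here:

- $f_1,f_2$ lie in the space $\mathcal C(\tilde G)$ of anti-genuine Schwartz–Harish-Chandra functions;
- the $\Theta(\tau,\cdot)$ are the genuine tempered virtual characters attached to $R$-groups, and the left side is denoted by $I_{\rm disc}$;
- $\Gamma_M$ is the set of good, $G$-regular, elliptic conjugacy classes of $M(F)$, and the integrand satisfies the splitting formula [Li, Lemme 5.8.4]

$$I_{\tilde M}(\gamma,\bar f_1\otimes f_2)=\sum_{L_1,L_2\in\mathcal L(M)}d^G_M(L_1,L_2)\,I^{\tilde L_1}_{\tilde M}(\tilde\gamma,\bar f_{1,\tilde Q_1})\,I^{\tilde L_2}_{\tilde M}(\tilde\gamma,f_{2,\tilde Q_2}). \tag{2}$$

Every function in $\mathcal C(\tilde G)$ is bi-invariant under a compact open subgroup. The continuity of the terms of (1) is known for one such subgroup at a time, and says nothing about functions that are not locally constant. Our aim is to find how much smoothness the formula needs.

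Let $K_1\supset K_2\supset\cdots$ be the congruence subgroups of §2.1, let $e_n$ be their idempotents, and put $e_0=0$. Let $\ell(x)=1+\log\|x\|$. For $s,t\ge0$, define $\mathcal W^{s,t}$ to be the Hilbert space of anti-genuine $f\in L^2(\tilde G)$ with

$$\|f\|_{s,t}^2=\sum_{n\ge1}q^{2ns}\,\big\|(n+\ell)^t f^{(n)}\big\|_2^2<\infty,\qquad f^{(n)}=f*(e_n-e_{n-1}).$$

Thus $s$ counts derivatives in $L^2$, and $t$ is a logarithmic correction. The space $\mathcal C(\tilde G)$ is dense in $\mathcal W^{s,t}$.

**Main theorem** (Theorems 6.4.1 and 6.5.1). *Put $d_0=\dim G/P_0$. There is a number $t_0$, depending only on $\tilde G$, with the following properties.*

1. *Let $s\ge d_0/2$ and $t\ge t_0$. The maps $f\mapsto\Theta(\cdot,f)$ and $f\mapsto I^{\tilde L}_{\tilde M}(\cdot,f_{\tilde Q})$ extend continuously to $\mathcal W^{s,t}$, with values in $L^2$. For $f_1,f_2\in\mathcal W^{s,t}$, all integrals in (1) converge absolutely and (1) holds.*
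2. *Let $0\le s<d_0/2$ and let $t$ be arbitrary. The term $M=M_0$ of (1) has no continuous extension to $\mathcal W^{s,t}$. For the trivial cover, neither does $I_{\rm disc}$.*

Since $d_0/2<\frac14\dim G$ for $G\neq1$, the test functions may be discontinuous and unbounded. For example, a singularity $\operatorname{dist}(x,1)^{-\beta}$ is allowed for every $\beta<\frac12\dim P_0$.

The exponent comes from a restriction inequality (Lemma 6.1.1). The main difficulty is the passage to invariant distributions, which involves weighted characters of all Levi subgroups. We lift these to explicit functions on the Levi subgroups, and estimate the lifts with only a polynomial loss in $n$. This requires three facts, all uniform in the representation:

- supercuspidal reducibility points have only finitely many real parts;
- Jacquet modules stabilize at level $n$ after $O(n)$ steps;
- wave packets of level $n$ with holomorphic coefficients decay exponentially beyond distance $O(n)$.

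**Earlier work.** The extension of the local trace formula to Schwartz functions is due to Arthur [Ar94] for linear groups and to Li for covers. The twisted formula is due to Waldspurger [Wa12]. The global trace formula has been extended by continuity in [FLM11, FL, Wk], for functions invariant under a compact open subgroup.

For linear groups, the supercuspidal case of our stabilization bound is the support theorem of Glazer, Lapid, Mao and Shusterman [GLMS]. They deduce the degree bounds for intertwining operators studied in [FLM12]. Bounds of the same shape, with constants depending on the representation, are proved in [AGKS]. We need covers, so we include a proof. Section 3 uses Dat's approach to rationality through the abstract Selberg principle [Da], and the relation between formal degrees and residues of $\mu$ [He]. Our use of $\Xi$ in Schur's test is in the spirit of [CHH].

**Scope.** We do not treat archimedean fields, and we do not optimize $t_0$. Optimality refers to the scale $\mathcal W^{s,t}$. We do not decide whether less smoothness suffices for bounded functions of compact support.

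**Organization of this article.** Section 2 collects definitions and the results we quote. Sections 3 and 4 prove the first two facts above. Section 5 proves the third and constructs the lifts. Section 6 estimates both sides of (1) and proves the main theorem.

**General notation.** Unexplained notation is that of [Li]. Representations are genuine and functions are anti-genuine. The opposite case follows by pushing the cover out along $\varepsilon\mapsto\varepsilon^{-1}$. The positive constants $c,C,\epsilon$, and those implicit in $O(\cdot)$ and $\ll$, may change from line to line. They depend on the cover, on fixed auxiliary data and on $t$. Unless stated otherwise, they never depend on $n$, on the function or on the representation.

## 2. Preliminaries

### 2.1. Basic definitions

Fix $M_0\subset P_0$ and a special maximal compact subgroup $K$ in good position. All Levi and parabolic subgroups contain $M_0$. We use the measures and the central subgroups $\widetilde{A_M}^\dagger\subset\tilde M$ of [Li, §2.1]. Compact open subgroups then have rational volume. The measures used in (1) differ from these by fixed constants, which do not affect any estimate. A Weyl-invariant inner product identifies $\mathfrak a_0$ with its dual.

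The function $\ell$ is subadditive, symmetric and $K$-bi-invariant. The *size* of a set is the supremum of $\ell$ on it. Put $\|f\|_{(t)}=\|\ell^tf\|_2$.

Choose a small $K$-stable lattice $\mathfrak k\subset\mathfrak g(F)$ that is the sum of its intersections with the weight spaces of $A_0$. Let $\varpi$ be a uniformizer, and put $K_n=\exp(\varpi^n\mathfrak k)$ for $n\ge1$, the exponential being taken in $\tilde G$. These are open normal subgroups of $\tilde K$. They inject into $G(F)$, and have Iwahori factorizations $K_n=K_n^UK_n^LK_n^{\bar U}$ for all $Q=LU$. Moreover

$$xK_nx^{-1}\supset K_{n+O(\ell(x))},\qquad |\tilde Q\backslash\tilde G/K_n|\asymp q^{n\dim U}.$$

A vector has *level $n$* if $K_n$ fixes it. A function has level $n$ if it is $K_n$-bi-invariant. We write $e_H$ for the probability Haar measure of a compact group $H$. We identify $e_n=e_{K_n}$ with its anti-genuine component, so that $e_n(1)\ll q^{cn}$.

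We use the following properties of Harish-Chandra's function $\Xi$ [Wa03, §II]:

$$\int_K\Xi(xky)\,dk=\Xi(x)\Xi(y),\qquad \int_G\Xi^2\ell^{-c}<\infty,\qquad \delta_Q(l)^{1/2}\int_{U(F)}(\Xi\ell^{-c})(lu)\,du\ll\Xi^L(l). \tag{3}$$

Also $\delta_{P_0}(b)^{1/2}\ll\Xi(b)\ll\delta_{P_0}(b)^{1/2}\ell(b)^c$ when $b\in A_0(F)$ and $|\alpha(b)|\le1$ for all positive roots $\alpha$.

A *trigonometric polynomial of degree $\le k$* on $\mathfrak a^*_{M,\mathbb C}$ is a finite sum $\sum A_Ye^{\langle\lambda,Y\rangle}$ with $Y\in\mathfrak a_{M,F}$ and $|Y|\le k$. Induced representations are realized on $\tilde K$. Thus $\mathcal I_{\tilde P}(\sigma_\lambda,x)$ is a trigonometric polynomial of degree $O(\ell(x))$.

### 2.2. Results used

Besides the Bernstein decomposition and the geometric lemma for covers ([Li, §2.2], [FP]), we use the following.

**(P) The Plancherel theorem** [Li, Théorèmes 2.6.4 and 5.6.3]. The map $f\mapsto(\mathcal I_{\tilde P}(\sigma,f))$, for $P=MU$ and $\sigma\in\Pi_2(\tilde M)$, identifies the functions of level $n$ in $\mathcal C(\tilde G)$ with the smooth families of endomorphisms of $\mathcal I_{\tilde P}(\sigma)^{K_n}$ compatible with intertwining operators. Only finitely many $\operatorname{Im}X(\tilde M)$-orbits contribute, and

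$$f(x^{-1})=\sum_M\gamma(G|M)\frac{|W^M_0|}{|W^G_0|}\int_{\Pi_2(\tilde M)}\operatorname{tr}\big(\mathcal I_{\tilde P}(\sigma,f)\mathcal I_{\tilde P}(\sigma,x)\big)\,d(\sigma)\mu(\sigma)\,d\sigma .$$

The constants $\gamma(G|M)$ are rational. The volumes of the orbits lie in a finite set of positive rationals, because a character fixing $\sigma$ is trivial on $\widetilde{A_M}^\dagger$. We write $e_{n,\sigma}$ for the component of $e_n$ along the family $\mathcal I_{\tilde P}(\sigma_\lambda)$.

**(C) Cuspidal functions** [Li, Corollaires 5.8.7 and 5.8.8]. Call $f$ *cuspidal* if its trace vanishes on properly induced tempered representations. For such $f$ and for $\gamma\in\Gamma_M$,

$$I_{\tilde M}(\tilde\gamma,f)=(-1)^{\dim A_M/A_G}|D(\gamma)|^{1/2}\int_{T_{\rm ell}(\tilde G)}\overline{\Theta(\tau,\tilde\gamma)}\,\Theta(\tau,f)\frac{d\tau}{\Delta(\tau)},$$

$$\int_{\Gamma_G}|I_{\tilde G}(\tilde\gamma,f)|^2d\gamma=\int_{T_{\rm ell}(\tilde G)}|\Theta(\tau,f)|^2\frac{d\tau}{\Delta(\tau)}.$$

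Here $\Delta(\tau)=|\det(1-r\mid\mathfrak a^G_{M_1})|$ for $\tau=(M_1,\sigma,r)$.

**(K) Density** [Li, Théorème 5.8.10]. For $f\in C_c^\infty(\tilde G)$, the tempered traces of $f$ all vanish if and only if its regular orbital integrals all vanish.

**(S) Silberger's formula for covers** [FS]. Let $M$ be a maximal proper Levi subgroup. Every inertial class of supercuspidal representations of $\tilde M$ contains a unitary $\rho$ such that

$$\mu(\rho_\lambda)=\text{const}\cdot\frac{(1-z^2)(1-z^{-2})}{(1-\xi z)(1-\xi z^{-1})(1+\eta z)(1+\eta z^{-1})},\qquad z=e^{\langle\lambda,Y\rangle},\quad \xi,\eta\in(0,1].$$

Here $Y$ generates $H_{\tilde M}(\tilde M_\rho\cap\tilde G^1)$, where $\tilde M_\rho$ is the common kernel of the unramified characters fixing $\rho$. Since $\tilde M_\rho\supset\widetilde{A_M}^\dagger$, there are finitely many possibilities for $Y$.

### 2.3. Hecke operators and exponents

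Let $Q=LU$, and let $a\in\widetilde{A_L}^\dagger$ strictly contract $U$. Put $T_a=\delta_Q(a)^{-1/2}e_nae_n$ and $U[k]=a^{-k}K_n^Ua^k$. On vectors of level $n$,

$$T_a^k=\delta_Q(a)^{-k/2}\,a^k\,e_{U[k]}. \tag{4}$$

For admissible $V$, Jacquet's lemma gives a surjection $V^{K_n}\to (V_{\tilde Q})^{K_n^L}$ carrying $T_a$ to $a$. By (4), $T_a$ is nilpotent on its kernel.

Fix such an element $a_i\in\tilde G^1$ for each maximal standard parabolic subgroup, and write $a^{\mathbf k}=\prod a_i^{k_i}$ with $k_i\ge0$. Then $\prod T_{a_i}^{k_i}=\delta_{P_0}(a^{\mathbf k})^{-1/2}e_na^{\mathbf k}e_n$. By the Cartan decomposition there is a compact set $\Omega$ such that every $x\in\tilde G$ has the form

$$x=\omega\,a_0\,a^{\mathbf k}\,\omega',\qquad \omega,\omega'\in\Omega,\quad a_0\in\widetilde{A_G}^\dagger, \tag{5}$$

with $a_0=1$ if $x\in\tilde G^1$. The measure $\omega'e_n\omega$ has level $n+O(1)$. When we use (5), the $T_{a_i}$ are taken at this larger level.

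Let $\sigma\in\Pi_2(\tilde M)$ and $V_\lambda=\mathcal I_{\tilde P}(\sigma_\lambda)$. By the geometric lemma, $(V_\lambda)_{\tilde Q}$ has a filtration of length $O(1)$ on whose steps $a$ acts by scalars

$$\chi_j(\lambda)=c_je^{\langle\lambda,Y_j\rangle},\qquad Y_j=H_{\tilde M}(w_j^{-1}aw_j),\quad w_j\in W_0^G.$$

Here $c_j$ is the value at $w_j^{-1}aw_j$ of an exponent of $\sigma$.

Call $j$ *principal* if $w_jMw_j^{-1}\subset L$. Then $|c_j|=1$, $Y_j=w_j^{-1}H_{\tilde L}(a)$, and the step is the representation of $\tilde L$ induced from $w_j\sigma_\lambda$. The principal $Y_j$ are pairwise distinct. The other $Y_j$ are strictly shorter, and for them $|c_j|<1$ by Casselman's criterion [Li, Proposition 2.3.1].

For $k_0$ large, independently of $\lambda$, we have

$$T_a^{k_0}\prod_j\big(T_a-\chi_j(\lambda)\big)=0\quad\text{on }V_\lambda^{K_n}. \tag{6}$$

**Lemma 2.3.1.** *Let $M$ be maximal, take $Q=\bar P=M\bar U$, and let $\chi_0=\sigma_\lambda(a)$ be the principal exponent with $w_0=1$. For $x\in\tilde K$ put $J_kv(x)=\int_{\bar U[k]}v(\bar ux)\,d\bar u$. Write $\prod_{j\ne0}(X-\chi_j/\chi_0)=\sum_ip_iX^i$. If (6) holds, then on $V_\lambda^{K_n}$*

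$$\prod_{j\ne0}(1-\chi_j/\chi_0)\cdot J_{\tilde{\bar P}|\tilde P}(\sigma_\lambda)=\sum_ip_iJ_{k_0+i}.$$

*The right side is a trigonometric polynomial of degree $O(k_0+1)$.*

*Proof.* By (4), $J_kv(x)=\operatorname{mes}(K_n^{\bar U})\,\chi_0^{-k}(T_a^kxv)(1)$. Hence (6) shows that $\sum_ip_iJ_{k+i}$ is independent of $k\ge k_0$. Let $k\to\infty$ in the domain where the intertwining integral converges, and continue rationally. Finally, $\bar U[k]$ has size $O(k+1)$. ∎

## 3. Reducibility points

### 3.1. Rationality and formal degrees

**Lemma 3.1.1.** *If $e\in C_c^\infty(\tilde G)$ is idempotent, then $e(1)\in\mathbb Q$.*

*Proof.* Let $Q=LU$ and let $\pi$ be an irreducible tempered representation of $\tilde L$. The integer $\operatorname{tr}\pi_\lambda(e_{\tilde Q})=\operatorname{tr}\mathcal I_{\tilde Q}(\pi_\lambda,e)$ is continuous in $\lambda$, hence constant. So the part of $e_{\tilde Q}$ outside $\tilde L^1$ has zero tempered traces. By (K) and descent, the orbital integrals of $e$ vanish at regular elements of $\tilde L\setminus\tilde L^1$. They therefore vanish at all noncompact regular elements.

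The set of compact elements is open, closed and invariant. By (K), the restriction of $e$ to it has the same tempered traces as $e$. This restriction is a finite sum of functions supported in compact open subgroups $H_i$. Averaging under conjugation by $H_i$, we obtain

$$\operatorname{tr}\pi(e)=\sum_i b_i\operatorname{tr}\pi(\varphi_i)\quad\text{for all tempered }\pi,$$

where $b_i\in\mathbb C$ and each $\varphi_i$ is an irreducible character of a compact open subgroup divided by its volume. All these traces are integers, so the $b_i$ can be chosen rational. By (P), $e(1)=\sum b_i\varphi_i(1)\in\mathbb Q$. ∎

Let $\pi\in\Pi_2(\tilde G)$ have orbit $\mathcal O$. A *pseudo-coefficient* of $\pi$ is a function with trace $1$ on $\mathcal O$ and $0$ on all other irreducible tempered representations. For large $n$, the function $\phi=e_{n,\pi}/\dim\pi^{K_n}$ is one. By (P) and (C), any pseudo-coefficient $f$ satisfies

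$$f(1)=\operatorname{mes}(\mathcal O)\,d(\pi),\qquad I_{\tilde M}(\tilde\gamma,f)=\pm\operatorname{mes}(\mathcal O)\,|D(\gamma)|^{1/2}\,\overline{\Theta_\pi(\tilde\gamma)}\quad(\gamma\in\Gamma_M,\ \tilde\gamma\in\tilde G^1). \tag{7}$$

There is also a compactly supported pseudo-coefficient. To see this, let $e_{\mathfrak s}$ be the Bernstein projector of the block of $\pi$. Let $g$ range over the functions in $C_c^\infty$ supported on the regular elliptic set of $\tilde G^1$. They are cuspidal, and their orbital integrals approximate those of $\phi$ in $L^2(\Gamma_G)$. By (C), $\Theta(\cdot,\phi)$ lies in the closure of the space of all $\Theta(\cdot,e_{\mathfrak s}*g)$. That space is finite-dimensional, since its members are constant along $\operatorname{Im}X(\tilde G)$-orbits and live on finitely many of them. So some $e_{\mathfrak s}*g$ is a pseudo-coefficient.

**Lemma 3.1.2.** *There is an integer $N$ such that $d(\pi)\in\mathbb Z[1/N]$ for all $\pi\in\Pi_2(\tilde G)$. Moreover, the constant term of the local expansion of $\Theta_\pi$ at $1$ is nonzero.*

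*Proof.* By [Li, Corollaire 4.3.3], near $0$ we have $\Theta_\pi(\exp X)=\sum_{i=0}^{\dim G}\theta_i(X)$, where $\theta_0$ is constant and $\theta_i(\varpi^2X)=q^{2i}\theta_i(X)$. Hence $\dim\pi^{K_{2n}}=\theta_0+\sum_{i\ge1}b_iq^{2in}$ for large $n$. Eliminating the $b_i$ gives

$$\theta_0\prod_{i=1}^{\dim G}(1-q^{2i})\in\mathbb Z.$$

Let $f$ be a compactly supported pseudo-coefficient. Its orbital integrals near $1$ are those of $f\circ\exp$ on the Lie algebra. On an elliptic torus, Shalika's expansion writes $|D|^{-1/2}I_{\tilde G}(\exp X,f)$ as a sum of homogeneous terms. By [Ro], the term of degree zero is $\pm f(1)/d(\mathrm{St}_G)$, where $d(\mathrm{St}_G)\in\mathbb Q^\times$ is the formal degree of the Steinberg representation of $G(F)$. Comparison with (7) gives $d(\pi)=\pm d(\mathrm{St}_G)\,\theta_0$. ∎

### 3.2. The corank one case

**Proposition 3.2.1.** *The pairs $(\xi,\eta)$ occurring in (S) form a finite set.*

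*Proof.* Let $\mathcal Z=\mathbb Z[1/N]$, where $N$ is as in Lemma 3.1.2, divisible by $2p$, and enlarged below in a way depending only on $\tilde G$.

We may assume $(\xi,\eta)\ne(1,1)$. Replacing $z$ by $-z$ if necessary, we may assume $\xi<1$. Then $\mu(\rho)=0$, so an intertwining operator has a pole at $\rho$. By Lemma 2.3.1 there is a nontrivial $w\in W^G(M)$, and the two exponents $\chi_0,\chi_1$ agree at $\lambda=0$.

Replacing $a$ by $a\cdot w^{-1}a^{-1}w$, we arrange that $w^{-1}aw=a^{-1}$. Then $\chi_1=\chi_0^{-1}$ and $\rho(a)^2=1$. After squaring $a$ we have $\{\chi_0,\chi_1\}=\{z^b,z^{-b}\}$ with $b>0$ even.

The Plancherel measure of the family $\mathcal I_{\tilde P}(\rho_\lambda)$ is $\nu(z)\frac{dz}{2\pi iz}$, where $\nu=\kappa\,d(\rho)\mu$ and $\kappa$ lies in a finite set of rationals. We may assume $\kappa\in\mathcal Z^\times$. Put

$$r=\nu(0)>0,\qquad x=\frac{1-\xi\eta}{1+\xi\eta},\qquad y=\frac{\eta-\xi}{\eta+\xi}.$$

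The residues of $\nu(z)/z$ at $\xi$ and at $-\eta$ are

$$r_1=-\frac{r\,\eta(1-\xi^2)}{(1+\xi\eta)(\xi+\eta)},\qquad r_2=-\frac{r\,\xi(1-\eta^2)}{(1+\xi\eta)(\xi+\eta)}.$$

Thus $r_1+r_2=-rx$ and $r_1-r_2=-ry$.

*Step 1: $rx,ry\in\mathcal Z$ and $r\in\mathbb Q$.* Let $\mathfrak s$ be the block of $\mathcal I_{\tilde P}(\rho)$. Put $e=e_{\mathfrak s}*e_n$, where $\rho^{K_n^M}\ne0$. Besides the induced family, $\mathfrak s$ contains finitely many orbits $\mathcal O$ of discrete series. Their Plancherel masses $m(\mathcal O)$ lie in $\mathcal Z$.

Since $e$ has compact support, $(e*T_a^k)(1)=0$ for large $k$. Apply (P), compute the traces on Jacquet modules, and divide by $\dim\rho^{K_n^M}$. We get

$$2\big(r_1\xi^{bk}+r_2\eta^{bk}\big)+\sum_{\mathcal O}m(\mathcal O)\sum_\chi\chi(a)^k=0,$$

where $\chi$ runs over the central characters of the constituents of the Jacquet module of a member of $\mathcal O$. Distinct exponentials are linearly independent, and $r_1=r_2$ if $\xi=\eta$. So $r_1,r_2\in\mathcal Z$.

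Next, (P) gives

$$e(1)=r(1-x)\dim\mathcal I_{\tilde P}(\rho)^{K_n}+\sum_{\mathcal O}m(\mathcal O)\dim\pi_{\mathcal O}^{K_n},$$

with $\pi_{\mathcal O}\in\mathcal O$. Lemma 3.1.1 now yields $r\in\mathbb Q$.

*Step 2: the coefficients of $(1-z^2)(1-z^{-2})/\nu(z)$ are integral over $\mathcal Z$.* It suffices to show that they lie in every valuation ring $O$ of $\mathbb C$ containing $\mathcal Z$.

Since $\rho(a)=1$, a twist by $\operatorname{Im}X(\tilde G)$ makes $\rho$ of finite order on $\widetilde{A_M}^\dagger$ without changing $\nu$. Each matrix coefficient of $\rho$ then takes finitely many values. Fix a smooth linear form $\check v\ne0$ and put

$$E=\{v:\langle\rho(m)v,\check v\rangle\in O\text{ for all }m\in\tilde M\}.$$

This is an $\tilde M$-stable $O$-module. Scaling and translating any nonzero vector gives $v\in E$ with $\langle v,\check v\rangle=1$. The integral defining $d(\rho)^{-1}$ from $v$ and $\check v$ is a finite sum of elements of $O$ multiplied by volumes. These volumes lie in $\mathcal Z$ for suitable $N$. So $d(\rho)^{-1}\in O$.

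Take a vector of $\mathcal I_{\tilde P}(\rho)$ that is $E$-valued on $\tilde K$ and equals $v$ at $1$. The coefficients of the operators $J_k$ preserve $E$-valued functions. Apply Lemma 2.3.1 to both intertwining operators, evaluate at $1$, and pair with $\check v$. This shows that $(1-z^{2b})(1-z^{-2b})\mu^{-1}$ has coefficients in $O$. Division by a monic integer polynomial completes Step 2.

*Step 3.* The Laurent polynomial of Step 2 has leading coefficient $-r^{-1}$ and roots $\xi^{\pm1},-\eta^{\pm1}$. By Gauss's lemma, $r^{-1}$ and the four numbers $r^{-1}\xi^{\pm1}\eta^{\pm1}$ are integral over $\mathcal Z$. They are rational by Step 1, so they lie in $\mathcal Z$.

Since $1+(\xi\eta)^{\pm1}=2/(1\pm x)$, we get $r^{-1}/(1\pm x)\in\mathcal Z$. Multiplying by $rx$ gives $x/(1\pm x)\in\mathcal Z$, and hence $1/(1\pm x)\in\mathcal Z$. Also $x=r^{-1}\cdot rx\in\mathcal Z$.

Thus $(1+x)/2$ and $(1-x)/2$ are units of $\mathcal Z$ with sum $1$. By Mahler's theorem on the $S$-unit equation [Ma], there are only finitely many such pairs. The same argument applies to $y$, using $1+(\xi/\eta)^{\pm1}=2/(1\pm y)$. Finally, $(x,y)$ determines $(\xi,\eta)$. ∎

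### 3.3. Discrete series

A *standard product* is a product of $O(1)$ factors $1-c\,e^{\langle\lambda,Y\rangle}$, where $c\ne0$, $Y\in\mathfrak a_{M,F}\setminus\{0\}$, and $(|c|,Y)$ lies in a fixed finite set.

**Corollary 3.3.1.** *Let $\sigma$ range over $\Pi_2(\tilde M)$.*

1. *For fixed $a$, the numbers $|c_j|$ of §2.3 lie in a finite set.*
2. *For each reduced root $\alpha$ of $A_M$ we have $\mu_\alpha(\sigma_\lambda)=\kappa_\alpha D_1/D_2$. Here $\kappa_\alpha\ne0$ depends on $\sigma$, the $D_i$ are standard products, and every factor of $D_2$ has $|c|\ne1$.*

*Proof.* For (1), it suffices to show that the real part of the supercuspidal support of $\sigma$ lies in a finite set. We may take $M=G$. Embed $\sigma$ in $\mathcal I_{\tilde P}(\rho)$, with $\rho$ supercuspidal on $\tilde M_1$. Let $\Phi$ be the set of roots $\beta$ for which $\mu_\beta$ has a pole at $\rho$. By Proposition 3.2.1 applied to Levi subgroups, it is enough to show that $\Phi$ spans $(\mathfrak a^G_{M_1})^*$.

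Crossing a wall $\beta\notin\Phi$ does not change the isomorphism class of $\mathcal I_{\tilde P}(\rho)$. Indeed, if $\langle\operatorname{Re}\rho,\beta^\vee\rangle=0$, the two representations of $\tilde M_\beta$ are unitary up to a twist and have the same constituents. Otherwise both intertwining operators are regular by Lemma 2.3.1, and their product is $\mu_\beta(\rho)^{-1}\ne0$.

Suppose that $\Phi$ annihilates some nonzero $X\in\mathfrak a^G_{M_1}$. Crossing only such walls, we reach a chamber whose closure contains $X$, and another whose closure contains $-X$. Frobenius reciprocity and Casselman's criterion then give $\langle\operatorname{Re}\rho,X\rangle$ and $\langle\operatorname{Re}\rho,-X\rangle$ the same strict sign. This is impossible.

For (2), the factorization of intertwining operators [Li, Proposition 2.4.2] expresses $\mu_\alpha(\sigma_\lambda)$ as a product of functions $\mu_\beta(\rho_\lambda)$. By (S), Proposition 3.2.1 and the first part, it is a rational function of $e^{\langle\lambda,\check\alpha\rangle}$ of bounded degree, where $\check\alpha$ generates $\mathfrak a_{M,F}\cap\mathbb R\alpha^\vee$. It is finite and nonzero at $0$, and the moduli of its zeros and poles lie in a finite set. It has no pole on the unit circle [Li, Proposition 2.4.3]. ∎

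## 4. Stabilization in a linear range

### 4.1. Statement and a combinatorial lemma

**Proposition 4.1.1.** *Let $\rho$ be an irreducible supercuspidal representation of $\tilde L$, let $Q\in\mathcal P(L)$, and let $P=MU$ be any parabolic subgroup. Suppose $v\in\mathcal I_{\tilde Q}(\rho)$ has level $n$ and maps to zero in the Jacquet module along $P$. Then $e_{U'}v=0$ for a compact open subgroup $U'\subset U(F)$ of size $O(n)$.*

A subset of $U(F)$ of size $O(n)$ lies in some $U[k]$ with $k=O(n)$. This subgroup has size $O(n)$ and is normalized by $K\cap M(F)$. Also, every $V_\lambda$ embeds in some $\mathcal I_{\tilde Q}(\rho)$. Hence (4) gives the following consequence.

**Corollary 4.1.2.** *For fixed $a$, equation (6) holds with $k_0=O(n)$.*

**Lemma 4.1.3.** *Fix vectors $Y_1,\dots,Y_J$ in a lattice, and put $E_Z=\{\nu\in\mathbb N^J:\sum\nu_jY_j=Z\}$. Let $g_1,\dots,g_h\in E_0\setminus\{0\}$ generate the real cone spanned by $E_0$. Then*

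$$\prod_l(1-w^{g_l})\sum_{\nu\in E_Z}w^\nu$$

*is a polynomial in $w=(w_1,\dots,w_J)$ of degree $O(1+|Z|)$.*

*Proof.* Only exponents $\nu\in E_Z$ occur. The coefficient of $w^\nu$ is the sum of $(-1)^{|I|}$ over the sets $I$ with $\nu-\sum_{l\in I}g_l\ge0$.

The vertices of the polyhedron defining $E_Z$ are $O(|Z|)$. So $\nu=b+\sum t_lg_l$ with $b\ge0$, $t_l\ge0$ and $|b|=O(|Z|)$. If $|\nu|\ge C(1+|Z|)$, some $t_l$ exceeds every coordinate of $g_1+\dots+g_h$. The condition on $I$ is then independent of whether $l\in I$, and the terms cancel in pairs. ∎

### 4.2. Proof of Proposition 4.1.1

We use induction on $\dim G$.

**The case $Q\ne G$.** Order the $P(F)$-orbits $X_1,X_2,\dots$ in $(Q\backslash G)(F)$ by nondecreasing dimension. Suppose $v$ vanishes over $X_j$ for all $j<i$. We find $U''$ of size $O(n)$ such that $e_{U''}v$ also vanishes over $X_i$. This vector has level $O(n)$ and still maps to zero in the Jacquet module. So $O(1)$ repetitions prove the assertion.

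The orbit $X_i$ is the image of $wU(F)(K\cap M(F))$ for a Weyl element $w$. Conjugate $Q$ by $w$ and translate $v$ by $\tilde K\cap\tilde M$. It then suffices to take $w=1$ and to make $e_{U''}v$ vanish on $U(F)$. Put $U^1=(U\cap Q)(F)$.

We claim that $v|_{U(F)}$ is supported in $U^1U'$ for a compact open subgroup $U'$ of size $O(n)$. Embed $Q\backslash G$ in projective space so that the big cell $\bar U_Q$ is the locus $x_0\ne0$. The variety $\mathcal Y=Q\backslash QU\simeq U\cap\bar U_Q$ is closed in the big cell, and also in $Q\backslash QP$. Its boundary is therefore $\partial\mathcal Y=\overline{\mathcal Y}\cap\{x_0=0\}$, and $\partial\mathcal Y(F)$ lies in orbits of smaller dimension.

The entries of $u\in(U\cap\bar U_Q)(F)$ are polynomials in the $x_j/x_0$. In primitive integral coordinates we thus have $\operatorname{val}(x_0)\ge\epsilon\ell(u)-C$. Greenberg's theorem [Gr] says that a solution modulo $\varpi^k$ of a fixed polynomial system is congruent to a true solution modulo $\varpi^{\lfloor\epsilon k-C\rfloor}$. So if $\ell(u)\ge C'n$, the $K_n$-orbit of $Qu$ meets $\partial\mathcal Y(F)$, and $v(u)=0$. This proves the claim.

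Put $v_1=(e_{U'}v)(1)$. It is a vector of $\rho$ of level $O(n)$. For a compact open $U''\supset U'$, the restriction of $e_{U''}v$ to $U(F)$ is supported in $U^1U''$. It is determined by its value at $1$, which is a nonzero multiple of $\rho(e_{U^1\cap U''})v_1$.

This value vanishes for large $U''$. Hence $v_1$ maps to zero in the Jacquet module of $\rho$ along $L\cap P$. By induction, $v_1$ is killed by averaging over a subgroup of $(L\cap U)(F)$ of size $O(n)$. Take $U''$ of size $O(n)$ containing this subgroup and $U'$.

**The case $Q=G$.** We may assume $\rho$ unitary and $P\ne G$. Let $\varphi$ be the sum of the $e_{n,\pi}$ over the supercuspidal orbits of $\tilde G$. It is a compactly supported cusp form on $\tilde G^1$, and $\rho(\varphi)=\rho(e_n)$.

It suffices to show that its support has size $O(n)$. Indeed, let $U'$ contain all elements of $U(F)$ of at most twice that size. If $U'x$ meets the support, then $\int_{U'}\varphi(ux)\,du=\int_{U(F)}\varphi(ux)\,du=0$. So $e_{U'}*\varphi=0$, and therefore $e_{U'}v=0$.

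Fix $\omega,\omega'\in\Omega$ and consider the polynomial

$$\Sigma(\mathbf z)=\sum_{\mathbf k}\mathbf z^{\mathbf k}\,\delta_{P_0}(a^{\mathbf k})^{-1/2}\,(e_n-\varphi)\big((\omega a^{\mathbf k}\omega')^{-1}\big).$$

By (5), we must show that $\deg\Sigma=O(n)$. For small $\mathbf z$, (P) expresses $\Sigma$ as a finite linear combination of integrals

$$\int_{\operatorname{Im}X(\tilde M_1)}\operatorname{tr}\Big(\omega'e_n\omega\prod_i(1-z_iT_{a_i})^{-1}\,\Big|\,V_\lambda\Big)\,\mu(\sigma_\lambda)\,d\lambda,$$

where $\sigma\in\Pi_2(\tilde M_1)$ is not a supercuspidal representation of $\tilde G$.

The first case gives (6) with $k_0=O(n)$ for these $V_\lambda$. So $(1-z_iT_{a_i})^{-1}$ has denominator $\prod_j(1-z_i\chi_{ij}(\lambda))$, and its numerator has degree $O(n)$ both in $z_i$ and in $\lambda$. Using also Corollary 3.3.1(2), we see that $\Sigma$ is a finite linear combination of terms

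$$\mathbf z^{\mathbf k}\int e^{-\langle\lambda,Z\rangle}\prod_j\big(1-w_je^{\langle\lambda,Y_j\rangle}\big)^{-1}d\lambda=\text{const}\cdot\mathbf z^{\mathbf k}\sum_{\nu\in E_Z}w^\nu .$$

Here $|\mathbf k|,|Z|=O(n)$, and the family $(Y_j)$ lies in a fixed finite set. Each $w_j$ is either a constant of modulus less than $1$ or a constant multiple of some $z_i$.

Substitute $\mathbf z=\zeta\mathbf u$ for a fixed vector $\mathbf u$. The factors $1-w^{g_l}$ become nonzero polynomials in $\zeta$. By Lemma 4.1.3, each term becomes a rational function of $\zeta$ with a pole of order $O(n)$ at infinity. Hence $\Sigma(\zeta\mathbf u)$ has degree $O(n)$ for every $\mathbf u$. ∎

## 5. Weighted characters

### 5.1. Intertwining operators in a strip

Put $S_\epsilon=\{\lambda\in\mathfrak a_{M,\mathbb C}^*:|\operatorname{Re}\lambda|<\epsilon\}$.

**Lemma 5.1.1.** *There is $\epsilon_0>0$ with the following property. Let $\epsilon\le\epsilon_0$, let $D$ be a standard product, and let $A$ be a holomorphic operator-valued function on $S_\epsilon$ with $\|A\|\le B$. If $A/D$ is locally bounded on $i\mathfrak a_M^*$, then it is holomorphic on $S_\epsilon$, and $\|A/D\|\ll\epsilon^{-c}B$ on $S_{\epsilon/2}$, uniformly in $\epsilon$.*

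*Proof.* For small $\epsilon_0$, only the factors of $D$ with $|c|=1$ vanish in $S_{\epsilon_0}$. Each of their zero hyperplanes meets $i\mathfrak a_M^*$ in a real hyperplane. A pole along it would contradict local boundedness.

Fix a real unit vector $\lambda_0$ orthogonal to none of the possible $Y$. For $\lambda\in S_{\epsilon/2}$, the function $\zeta\mapsto D(\lambda+\zeta\lambda_0)$ has $O(1)$ zeros in the unit disc. Some circle centred at $0$, of radius less than $\epsilon/2$, stays at distance $\gg\epsilon$ from them. On it $|D|\gg\epsilon^c$. Apply the maximum principle. ∎

Let $Q\in\mathcal P(L)$. The weighted character of [Ar98] and [Li, §5.7] is $J_{\tilde L}(\pi,f)=\operatorname{tr}(\mathcal M(\pi)\mathcal I_{\tilde Q}(\pi,f))$, where

$$\mathcal M(\pi)=\lim_{\Lambda\to0}\sum_{Q'\in\mathcal P(L)}\frac1{\theta_{Q'}(\Lambda)}\,\frac{\mu_{\tilde Q'|\tilde Q}(\pi_{\Lambda/2})}{\mu_{\tilde Q'|\tilde Q}(\pi)}\,J_{\tilde Q'|\tilde Q}(\pi)^{-1}J_{\tilde Q'|\tilde Q}(\pi_\Lambda).$$

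**Proposition 5.1.2.** *Let $M\subset L$ and $\sigma\in\Pi_2(\tilde M)$. Let $\pi_\lambda$ be induced from $\sigma_\lambda$ to $\tilde L$. On vectors of level $n$, the operator $\mathcal M(\pi_\lambda)$ is holomorphic in a fixed strip $S_\epsilon$. Its norm is $\ll q^{cn}$ there, and $\ll n^c$ on $i\mathfrak a_M^*$.*

*Proof.* Consider quotients $A/D$ in which $D$ is a standard product and $A$ is a trigonometric polynomial of degree $O(n)$ with $\|A\|\ll n^c$ on $i\mathfrak a_M^*$. By Phragmén–Lindelöf, $\|A(\lambda)\|\ll n^ce^{cn|\operatorname{Re}\lambda|}$. By Cauchy's estimate, this class is stable under a bounded number of sums, products and derivatives.

Each $J_{\tilde Q'|\tilde Q}(\pi_\lambda)$ is a product of corank one operators $J_\alpha(\sigma_\lambda)$. The function $\mu_{\tilde Q'|\tilde Q}$ is the product of the corresponding $\mu_\alpha=\kappa_\alpha D_1/D_2$.

By Lemma 2.3.1 and Corollaries 3.3.1 and 4.1.2, there is a standard product $D$ such that $DJ_\alpha$ is a trigonometric polynomial of degree $O(n)$. On $i\mathfrak a_M^*$ we have $J_\alpha^*J_\alpha=\mu_\alpha^{-1}$, so

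$$\big\|DD_1|\kappa_\alpha|^{1/2}J_\alpha\big\|\le|D|\,|D_1D_2|^{1/2}\ll1.$$

Thus $|\kappa_\alpha|^{1/2}J_\alpha$ lies in our class. So does its inverse, since $J_\alpha^{-1}$ is $\mu_\alpha$ times the opposite operator.

The operator $\mathcal M(\pi_\lambda)$ is a fixed linear combination of derivatives at $\Lambda=0$ of the members of its $(G,L)$-family. The constants $\kappa_\alpha$ cancel in these. Hence $\mathcal M(\pi_\lambda)$ lies in the class.

It is also locally bounded on $i\mathfrak a_M^*$, as in [Ar98, §2]. Indeed, locally $\mu_\alpha=\nu_\alpha^2$ with $\nu_\alpha$ holomorphic and real on $i\mathfrak a_M^*$. The operators $\nu_\alpha J_\alpha$ are unitary there, so they define a holomorphic $(G,L)$-family. For generic $\lambda$, our family differs from that one by factors

$$\frac{\nu_\alpha(\lambda+\Lambda/2)^2}{\nu_\alpha(\lambda)\nu_\alpha(\lambda+\Lambda)}=1+O\big(\langle\Lambda,\alpha^\vee\rangle^2\big),$$

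attached to the $Q'$ on one side of the wall $\alpha$. The sum over those $Q'$ has at most a simple pole, along that wall. So these factors do not change the limit.

Now apply Lemma 5.1.1 with $\epsilon=\epsilon_0$ and with $\epsilon=\epsilon_0/n$. ∎

### 5.2. Wave packets

**Proposition 5.2.1.** *Fix $\epsilon>0$. Let $\sigma\in\Pi_2(\tilde M)$ and $V_\lambda=\mathcal I_{\tilde P}(\sigma_\lambda)$. Let $\psi:S_\epsilon\to\operatorname{End}(V_0^{K_n})$ be holomorphic, factoring through $X(\tilde M)$, with $\|\psi\|\le1$. Then, for some fixed $\epsilon'>0$,*

$$\Big|\int\operatorname{tr}\big(\psi(\lambda)\mathcal I_{\tilde P}(\sigma_\lambda,x)\big)\mu(\sigma_\lambda)\,d\lambda\Big|\ll q^{cn}\,\Xi(x)e^{-\epsilon'\ell(x)}\,\dim V_0^{K_n}\int\mu(\sigma_\lambda)\,d\lambda,$$

*both integrals being over $\operatorname{Im}X(\tilde M)$.*

*Proof.* We shrink $\epsilon$ as needed. By Corollary 3.3.1, $\mu=\kappa D_1/D_2$ with $|D_2|\gg1$ on $S_\epsilon$. Jensen's inequality and Jensen's formula give $|\kappa|\ll\int\mu$.

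Write $x$ as in (5). Absorb $\omega$ and $\omega'$ into $\psi$; this preserves its rank and changes its norm by a bounded factor. A shift of the contour along $\mathfrak a_G^*$ changes neither $\mu$ nor the $T_{a_i}$, and gains a factor $O(e^{-\epsilon'\ell(a_0)})$. It remains to gain $e^{-\epsilon'|\mathbf k|}$ in

$$\int\operatorname{tr}\Big(\psi\prod_iT_{a_i}^{k_i}\Big)\mu\,d\lambda .$$

If there are no $a_i$, we are done. Otherwise let $a=a_i$ with $k_i$ maximal, and let $Q=LU$ be its parabolic subgroup.

*Spectral projectors.* By Corollary 3.3.1 there is a fixed $\theta<1$ such that, on $S_\epsilon$, the nonprincipal $\chi_j$ have modulus at most $\theta$ and the principal ones have modulus at least $\theta^{1/2}$. For principal $j$ and generic $\lambda$, the spectral projector of $T_a$ for $\chi_j$ is

$$\Pi_j=(T_a/\chi_j)^{k_0}\prod_{j'\ne j}\frac{T_a-\chi_{j'}}{\chi_j-\chi_{j'}},\qquad k_0=O(n).$$

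It has the form $A/D$, with $D$ a standard product and $\|A\|\ll q^{cn}$ on $S_\epsilon$.

We claim that $\mu\Pi_j$ is bounded on $i\mathfrak a_M^*$. The sum of $\chi_j^k\langle\Pi_jv,\check v\rangle$ over principal $j$ is the weak constant term along $Q$ of a matrix coefficient, evaluated at $a^k$. By [Li, Théorème 2.5.1], $\langle\Pi_jv,\check v\rangle$ is a constant multiple of the pairing of the values at $1$ of

$$J_{\tilde P'|w_j\tilde P}\,w_jv\quad\text{and}\quad J_{\tilde P''|w_j\tilde P}\,w_j\check v,\qquad P'=(L\cap w_jP)U,\quad P''=(L\cap w_jP)\bar U.$$

These two operators cross disjoint sets of walls, and $\|J_\alpha\|=\mu_\alpha^{-1/2}$. This proves the claim.

Lemma 5.1.1 now shows that $\mu\Pi_j$ is holomorphic, with norm $\ll q^{cn}|\kappa|$, on $S_{\epsilon/2}$. The same holds for $\mu\Pi'$, where $\Pi'=1-\sum\Pi_j$. We insert $1=\Pi'+\sum\Pi_j$ in the integral.

*Powers.* By Corollary 4.1.2, each $T_{a_l}$ is killed by $X^{O(n)}$ times a polynomial of bounded degree. Also $\|T_{a_l}\|\ll1$. Suppose that on a stable subspace its spectral radius is at most a fixed $\theta'\in(0,1]$. Discarding the roots that are not eigenvalues there and applying Newton interpolation, we obtain on that subspace

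$$\|T_{a_l}^k\|\ll q^{cn}(1+k)^c\,\theta'^{\,k}. \tag{8}$$

For the term $\Pi'$ we do not move the contour further. On its image every $T_{a_l}$ has spectral radius at most $1$, and $T_a$ has spectral radius at most $\theta$.

For the term $\Pi_j$ we shift $\operatorname{Re}\lambda$ by $-\epsilon_1Y_j$, with $\epsilon_1>0$ small and fixed. The Jacquet map embeds the image of $\Pi_j$ in the representation of $\tilde L$ induced from $w_j\sigma_\lambda$. It carries each $T_{a_l}$ to the analogous operator for $\tilde L$. Up to an unramified character of $\tilde G$, this representation is a tempered one twisted by $e^{-\epsilon_1\langle H_{\tilde L}(a),H_{\tilde L}(\cdot)\rangle}$.

The vectors $H_{\tilde M_0}(a_l)$ lie in one closed Weyl chamber of $\mathfrak a_0^G$, so their inner products are nonnegative. Hence every $T_{a_l}$ again has spectral radius at most $1$. The operator $T_a$ is a scalar of modulus $e^{-\epsilon_1|Y_j|^2}$.

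In both cases (8) gives the required decay, since $k_i\gg|\mathbf k|$. Finally, $\delta_{P_0}(a^{\mathbf k})^{1/2}\ll\Xi(x)$. ∎

**Corollary 5.2.2.** *Let $h\in\mathcal C(\tilde G)$ have level $n$. Suppose every $\mathcal I_{\tilde P}(\sigma_\lambda,h)$ extends holomorphically to a fixed strip, with norm at most $B$. Then*

$$|h|\ll Bq^{cn}\,\Xi\,e^{-\epsilon\ell}.$$

*Moreover $\|e_{n,\sigma}\|_{(t)}\ll n^t\|e_{n,\sigma}\|_2$.*

*Proof.* By (P) and Proposition 5.2.1, the family of $\sigma$ contributes $\ll Bq^{cn}\,\Xi\,e^{-\epsilon\ell}\,e_{n,\sigma}(1)$. The numbers $e_{n,\sigma}(1)=\|e_{n,\sigma}\|_2^2$ add up to $e_n(1)\ll q^{cn}$. This proves the first assertion, and also $|e_{n,\sigma}|\ll q^{cn}\|e_{n,\sigma}\|_2\,\Xi\,e^{-\epsilon\ell}$. For the second assertion, split the integral at $\ell=Cn$ and use (3). ∎

### 5.3. Lifting the weighted characters

Let $Q=LU$. Choose representatives $k_1,\dots,k_r\in\tilde K$ of $\tilde Q\backslash\tilde G/K_n$, so that $r\asymp q^{n\dim U}$. Evaluation at the $k_i$ identifies $\mathcal I_{\tilde Q}(\pi)^{K_n}$ with $(\pi^{K_n^L})^r$. This is functorial in $\pi$ and isometric up to a scalar.

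For $f\in\mathcal C(\tilde G)$ of level $n$, put

$$f(k,l,k')=\delta_Q(l)^{1/2}\int_{U(F)}f(k^{-1}luk')\,du,\qquad f_{ij}=r^{-1}f(k_i,\cdot,k_j)\in\mathcal C(\tilde L).$$

Then $\mathcal I_{\tilde Q}(\pi,f)$ has matrix $(\pi(f_{ij}))$. Write $\mathbf f=(f_{ij})$ and $\|\mathbf f\|_{(t)}^2=\sum\|f_{ij}\|_{(t)}^2$.

**Lemma 5.3.1.** *We have $\|\mathbf f\|_{(t)}\ll\|f\|_{(t+c)}$.*

*Proof.* The norm $\|f(k,\cdot,k')\|_{(t)}$ depends only on the double cosets of $k$ and $k'$. Each of these has measure $1/r$ in $\tilde K$. Hence $\|\mathbf f\|_{(t)}^2=\iint\|f(k,\cdot,k')\|_{(t)}^2\,dk\,dk'$.

Put $\Psi=|f|^2\ell^{2t+c}/\Xi$. By Cauchy–Schwarz, (3) and the bound $\ell(l)\ll\ell(lu)$,

$$\ell(l)^{2t}|f(k,l,k')|^2\ll\Xi^L(l)\,\delta_Q(l)^{1/2}\int_{U(F)}\Psi(k^{-1}luk')\,du.$$

Since $\Xi$ is the spherical function induced from $\Xi^L$, the right side integrates over $(k,l,k')$ to $\int\Psi\,\Xi$. ∎

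**Proposition 5.3.2.** *Let $f\in\mathcal C(\tilde G)$ have level $n$. There is $h_L\in\mathcal C(\tilde L)$ of level $n$ with $\operatorname{tr}\pi(h_L)=J_{\tilde L}(\pi,f)$ for all irreducible tempered $\pi$, such that*

$$\|h_L\|_{(t)}+\|f_{\tilde Q}\|_{(t)}\ll n^{t+c}\,q^{n\dim U/2}\,\|f\|_{(t+c)}.$$

*Proof.* First, $\|f_{\tilde Q}\|_{(t)}\le\sum_i\|f_{ii}\|_{(t)}\le r^{1/2}\|\mathbf f\|_{(t)}$, and Lemma 5.3.1 applies.

View $\mathcal M(\pi)$ as an $r\times r$ matrix of endomorphisms of $\pi^{K_n^L}$. Its entries are smooth in tempered families, by Proposition 5.1.2. They commute with intertwining operators of $\tilde L$ and with passage to constituents, because the operators $J_{\tilde Q'|\tilde Q}$ are functorial in $\pi$. By (P) for $\tilde L$, there is a matrix $\mathbf m=(m_{ij})$ of functions of level $n$ in $\mathcal C(\tilde L)$ with $\pi(\mathbf m)=\mathcal M(\pi)$. Put

$$h_L=\sum_{i,j}m_{ij}*f_{ji}.$$

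This function has the required traces, and $\|h_L\|_{(t)}\le r^{1/2}\|\mathbf m*\mathbf f\|_{(t)}$.

By Proposition 5.1.2 and (P), convolution with $\mathbf m$ has norm $\ll n^c$ on $L^2(\tilde L)^r$. By Corollary 5.2.2, $|m_{ij}|\ll q^{cn}\,\Xi^Le^{-\epsilon\ell}$. Write $\mathbf m=\mathbf m'+\mathbf m''$, where $\mathbf m'$ is the restriction to $\ell\le Cn$. For large $C$ we have

$$|m''_{ij}|\ll r^{-1}\,\Xi^Le^{-\epsilon\ell/2}.$$

Convolution with $\ell^t\,\Xi^Le^{-\epsilon\ell/2}$ is bounded on $L^2$, by Schur's test with the function $\Xi^L$ and (3). So $\mathbf m''$ acts with norm $O(1)$ for each norm $\|\cdot\|_{(t)}$.

Consequently $\mathbf m'$ has norm $\ll n^c$ on $L^2$. It changes $\ell$ by at most $Cn$. Decomposing $\mathbf f$ into shells of width $Cn$ gives $\|\mathbf m'*\mathbf f\|_{(t)}\ll n^{t+c}\|\mathbf f\|_{(t)}$. Lemma 5.3.1 completes the proof. ∎

## 6. The local trace formula

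### 6.1. Weighted orbital integrals

The absolute value of an anti-genuine function descends to $G(F)$. So in this subsection we work on $G(F)$, and identify $K_n$ with its image there.

**Lemma 6.1.1.** *Let $f\ge0$ be right $K_n$-invariant, and let $B=\{x:\ell(x)\le R\}$ with $R\ge1$. Then*

$$\int_B\int_Gf(g)f(x^{-1}gx)\,dg\,dx\ll R^c\,q^{nd_0}\,\|f\|_2^2.$$

*Proof.* We have $2f(g)f(g')\le f(g)^2\frac{\Xi(g')}{\Xi(g)}+f(g')^2\frac{\Xi(g)}{\Xi(g')}$, and $B=B^{-1}$. So the left side is at most

$$\int_B\int_Gf(g)^2\,\Xi(g)^{-1}\,\Xi(x^{-1}gx)\,dg\,dx.$$

The function $f^2/\Xi$ is right $K_n$-invariant, $B$ is left $K$-invariant, and $K_n$ is normal in $K$. We may therefore replace $\Xi(x^{-1}gx)$ by

$$\int_K\int_{K_n}\Xi(x^{-1}k^{-1}gk\kappa x)\,d\kappa\,dk,$$

with probability measures.

For fixed $y$, the function $k'\mapsto\int_{K_n}\Xi(yk'\kappa x)\,d\kappa$ on $K$ is right invariant under $K_n(K\cap xKx^{-1})$. By the Cartan decomposition, $K\cap xKx^{-1}$ contains a $K$-conjugate of $K\cap P_0(F)$. So this subgroup has index $\ll q^{nd_0}$ in $K$. Each value of the function is therefore $\ll q^{nd_0}$ times its mean, which is $\Xi(y)\Xi(x)$.

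Take $y=x^{-1}k^{-1}g$ and integrate over $k$. The double integral is $\ll q^{nd_0}\,\Xi(x)^2\,\Xi(g)$. Finally, $\int_B\Xi^2\ll R^c$ by (3). ∎

**Proposition 6.1.2.** *If $f$ is right $K_n$-invariant, then*

$$\|J_M(\cdot,|f|)\|_{L^2(\Gamma_M)}\ll n^c\,q^{nd_0/2}\,\|f\|_{(c)},$$

*where $J_M(\gamma,f)=|D(\gamma)|^{1/2}\int_{A_M(F)\backslash G(F)}f(x^{-1}\gamma x)\,v_M(x)\,dx$.*

*Proof.* We may assume that $f\ge0$ is supported in a shell $j\le\ell<j+1$. Put $N=n+j$. It suffices to prove the bound $N^cq^{nd_0/2}\|f\|_2$, since we can then sum over $j$. We may also restrict $\gamma$ to one of the finitely many classes of elliptic maximal tori $T\subset M$.

The map $T_{\rm reg}\times T\backslash G\to G_{\rm reg}$ is finite, and $T(F)/A_M(F)$ is compact. The theory of norms [Ko, §18] then gives

$$\ell(\gamma)\ll\ell(x^{-1}\gamma x),\qquad \inf_{a\in A_M(F)}\ell(ax)\ll\ell(x^{-1}\gamma x)+\log^+|D(\gamma)|^{-1}. \tag{9}$$

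*The region $|D(\gamma)|\le e^{-CN}$.* Arthur's estimate [Ar94, (5.7)] implies

$$J_M(\gamma,f)\ll\sup\big(f\,\Xi^{-1}\ell^c\big)\,\big(1+\big|\log|D(\gamma)|\big|\big)^c.$$

Here the supremum is $\ll e^{cN}\|f\|_2$, because $f$ is right $K_n$-invariant.

For small $\epsilon$, the integral of $|D|^{-\epsilon}$ over a coset of the maximal compact subgroup of $T(F)$ is bounded independently of the coset. Indeed, Hölder's inequality reduces this to a single factor $|\alpha(\gamma)-1|$, whose sublevel set at height $u<1$ has measure $O(u)$ in each coset. Only $O(N^c)$ cosets contribute, by (9). Hence, for $C$ large, this region contributes $O(\|f\|_2^2)$ to the square of the norm.

*The region $|D(\gamma)|>e^{-CN}$.* By (9), every coset $A_M(F)x$ that contributes has a representative with $\ell(x)\ll N$. Hence $v_M(x)\ll N^c$.

Let $O_\gamma=\int_{A_M(F)\backslash G(F)}f(x^{-1}\gamma x)\,dx$. Any conjugate $g$ of $\gamma$ in the support of $f$ has the form $y^{-1}\gamma y$ with $\ell(y)\ll N$. It follows that

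$$O_\gamma\ll\int_Bf(x^{-1}gx)\,dx,\qquad B=\{\ell\le C'N\}.$$

By Weyl's integration formula, the integral of $|D(\gamma)|\,O_\gamma^2$ over this region is $\ll\int_Gf(g)\int_Bf(x^{-1}gx)\,dx\,dg$. Apply Lemma 6.1.1. ∎

### 6.2. The geometric side

**Proposition 6.2.1.** *Let $M\subset L$ and $Q\in\mathcal P(L)$. For $f\in\mathcal C(\tilde G)$ of level $n$,*

$$\big\|I^{\tilde L}_{\tilde M}(\cdot,f_{\tilde Q})\big\|_{L^2(\Gamma_M)}\ll n^c\,q^{nd_0/2}\,\|f\|_{(c)}.$$

*Proof.* Use induction on $\dim G$. Let $d_0^L$ be the analogue of $d_0$ for $L$, so that $d_0=d_0^L+\dim U_Q$. For $L\ne G$, the assertion follows from the induction hypothesis and Proposition 5.3.2.

For $L=G$, the definition of the invariant distributions [Li, Hypothèse 5.8.2 and Corollaire 5.8.9] reads

$$I_{\tilde M}(\tilde\gamma,f)=J_{\tilde M}(\tilde\gamma,f)-\sum_{L'\in\mathcal L(M),\ L'\ne G}I^{\tilde L'}_{\tilde M}(\tilde\gamma,h_{L'}).$$

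Here $h_{L'}$ is any function in $\mathcal C(\tilde L')$ whose tempered traces are the $J_{\tilde L'}(\pi,f)$. The first term is covered by Proposition 6.1.2. For the others, take $h_{L'}$ from Proposition 5.3.2 and use the induction hypothesis. ∎

### 6.3. The spectral side

**Lemma 6.3.1.** *For $\pi\in\Pi_2(\tilde G)$ we have $\dim\pi^{K_n}\ll n^c\,q^{nd_0}\,d(\pi)$.*

*Proof.* Put $\delta=\dim\pi^{K_n}$. The function $e_{n,\pi}$ is cuspidal, and $\|e_{n,\pi}\|_2^2\asymp d(\pi)\delta$. By (C), Proposition 6.1.2 and Corollary 5.2.2,

$$\delta^2\asymp\|I_{\tilde G}(\cdot,e_{n,\pi})\|^2_{L^2(\Gamma_G)}\ll n^cq^{nd_0}\|e_{n,\pi}\|_{(c)}^2\ll n^{3c}q^{nd_0}\,d(\pi)\,\delta.\qquad∎$$

**Proposition 6.3.2.** *For $f\in\mathcal C(\tilde G)$ of level $n$,*

$$\|\Theta(\cdot,f)\|_{L^2(T_{\rm disc}(\tilde G))}\ll n^c\,q^{nd_0/2}\,\|f\|_{(c)}.$$

*Proof.* Fix $M$, a parabolic subgroup $P\in\mathcal P(M)$, and an orbit $\mathcal O\subset\Pi_2(\tilde M)$. If $(M,\sigma,r)\in T_{\rm disc}(\tilde G)$, then $\sigma$ is fixed by some $w\in W^G(M)_{\rm reg}$. Two such fixed points in $\mathcal O$ differ by a character $\chi$ with $w\chi/\chi$ trivial on $\widetilde{A_M}^\dagger$. They thus form $O(1)$ orbits of $\operatorname{Im}X(\tilde G)$.

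In the measure $d\tau$, the weights $|\tilde R_{\sigma,r}|^{-1}$ of the conjugacy classes $r$ add up to at most $1$. So the part of $T_{\rm disc}(\tilde G)$ above $\mathcal O$ has measure $O(1)$.

The number $\Theta(\tau,f)$ is the trace of a unitary operator composed with $\mathcal I_{\tilde P}(\sigma,f)$. Lemma 6.3.1 for $\tilde M$ gives

$$|\Theta(\tau,f)|^2\le\dim\mathcal I_{\tilde P}(\sigma)^{K_n}\,\|\mathcal I_{\tilde P}(\sigma,f)\|^2_{\rm HS}\ll n^cq^{nd_0}\,d(\sigma)\sum_{i,j}\|\sigma(f_{ij})\|_{\rm HS}^2 .$$

For $g\in\mathcal C(\tilde M)$, let $g_X$ be its restriction to $H_{\tilde M}^{-1}(X)$. The norm $\|\sigma(g_X)\|_{\rm HS}$ is constant on each orbit. So (P) gives $\sum_{\mathcal O}d(\sigma)\|\sigma(g_X)\|^2_{\rm HS}\ll\|g_X\|_2^2$. By Cauchy–Schwarz in $X$,

$$\sum_{\mathcal O}\sup_{\sigma\in\mathcal O}d(\sigma)\|\sigma(g)\|_{\rm HS}^2\ll\sum_X(1+|X|)^c\|g_X\|_2^2\ll\|g\|_{(c)}^2.$$

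Apply this to each $f_{ij}$ and use Lemma 5.3.1. ∎

### 6.4. The invariant local trace formula

**Theorem 6.4.1.** *There is $t_0$ such that the following holds for $s\ge d_0/2$ and $t\ge t_0$. The maps*

$$f\mapsto\Theta(\cdot,f)\in L^2(T_{\rm disc}(\tilde G)),\qquad f\mapsto I^{\tilde L}_{\tilde M}(\cdot,f_{\tilde Q})\in L^2(\Gamma_M)$$

*extend uniquely to bounded maps on $\mathcal W^{s,t}$. For $f_1,f_2\in\mathcal W^{s,t}$, define $I_{\tilde M}(\gamma,\bar f_1\otimes f_2)$ almost everywhere by (2). Then every integrand in (1) has $L^1$-norm $\ll\|f_1\|_{s,t}\|f_2\|_{s,t}$, and (1) holds.*

*Proof.* Let $\mathcal D$ be one of these maps, and let $f\in\mathcal C(\tilde G)$. Then $f$ is a finite sum of the $f^{(n)}$. The function $e_n*f^{(n)}$ has level $n$ and is the average of the $K_n$-conjugates of $f^{(n)}$. So it has the same image under $\mathcal D$, and its weighted norms are no larger. Propositions 6.2.1 and 6.3.2 give

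$$\|\mathcal Df\|_{L^2}\ll\sum_nn^cq^{nd_0/2}\|f^{(n)}\|_{(c)}\ll\|f\|_{d_0/2,\,2c+1}.$$

The same holds for the opposite cover, and hence for $\bar f$. Take $t_0=2c+1$.

The space $C_c^\infty(\tilde G)$ is dense in $\mathcal W^{s,t}$: truncate the sum over $n$, and then multiply by the characteristic function of $\{\ell\le R\}$. This gives the extensions.

Since $|i(\tau)|\ll1$, Cauchy–Schwarz gives the $L^1$-bounds. Both sides of (1) are therefore continuous sesquilinear forms on $\mathcal W^{s,t}$. They agree on $\mathcal C(\tilde G)$ by Li's theorem, so they agree everywhere. ∎

**Remark 6.4.2.** The orbital integrals keep their literal meaning. For $f\in\mathcal W^{s,t}$ we have $|f|\le\sum|f^{(n)}|$ almost everywhere. By Proposition 6.1.2, the ordinary and weighted orbital integrals of $f$ converge absolutely for almost every $\gamma$.

### 6.5. Optimality

**Theorem 6.5.1.** *Suppose $d_0>0$. There are $f_1\in C_c^\infty(\tilde G)$ and a sequence $g_n\in\mathcal C(\tilde G)$ such that:*

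- *$g_n\to0$ in $\mathcal W^{s,t}$ for all $s<d_0/2$ and all $t$;*
- *$\int_{\Gamma_{M_0}}I_{\tilde M_0}(\gamma,\bar f_1\otimes g_n)\,d\gamma$ is a nonzero constant.*

*For the trivial cover, the same statement holds with $I_{\rm disc}$ in place of this integral.*

*Proof.* The construction of [BP] gives nonzero cusp forms on $G(F)$ with arbitrarily small support. These lift to anti-genuine cusp forms supported in $\mu_mK_1$. So $\tilde G$ has a genuine unitary supercuspidal representation $\pi$. Let $f_1$ be a compactly supported pseudo-coefficient of $\pi$.

Since $f_1$ is cuspidal, only $L_1=G$, $L_2=M_0$ contributes to (2). Thus, for every $g\in\mathcal C(\tilde G)$,

$$I_{\tilde M_0}(\gamma,\bar f_1\otimes g)=I_{\tilde M_0}(\tilde\gamma,\bar f_1)\,I^{\tilde M_0}_{\tilde M_0}(\tilde\gamma,g_{\tilde P_0}). \tag{10}$$

This depends on $g$ only through the traces $\operatorname{tr}\mathcal I_{\tilde P_0}(\sigma,g)$.

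By Lemma 3.1.2 and homogeneity, $\Theta_\pi(\tilde\gamma_0)\ne0$ for some $G$-regular $\tilde\gamma_0\in\tilde M_0$ near $1$. Fix $g\in C_c^\infty(\tilde G)$ supported near $\mu_m\tilde\gamma_0$, with $\Theta_\pi(g)\ne0$. By (7) and Weyl's integration formula, the integral of (10) is a nonzero multiple of $\Theta_\pi(g)$.

From now on constants may depend on $g$. For $n$ at least the level of $g$, define $g_n$ through (P) by

$$\mathcal I_{\tilde P_0}(\sigma,g_n)=\frac{\operatorname{tr}\mathcal I_{\tilde P_0}(\sigma,g)}{\dim\mathcal I_{\tilde P_0}(\sigma)^{K_n}}\;\mathcal I_{\tilde P_0}(\sigma,e_n).$$

We take this to be $0$ when the denominator vanishes, and let $g_n$ act by $0$ on the families with $M\ne M_0$. Then (10) is the same for $g_n$ as for $g$.

The nonzero denominators are $\gg q^{nd_0}$, so (P) gives $\|g_n\|_2\ll q^{-nd_0/2}$. Corollary 5.2.2 gives $|g_n|\ll q^{cn}\,\Xi\,e^{-\epsilon\ell}$. Splitting at $\ell=Cn$, we obtain $\|g_n\|_{(t)}\ll n^tq^{-nd_0/2}$. As $g_n$ has level $n$,

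$$\|g_n\|_{s,t}\ll n^{2t+1}\,q^{n(s-d_0/2)}\longrightarrow0.$$

For the trivial cover, take instead $\pi=\mathrm{St}_G$. The alternating sum formula for the Steinberg representation gives $\dim\pi^{K_n}\gg q^{nd_0}$ for large $n$. By Corollary 5.2.2, the pseudo-coefficients $g_n=e_{n,\pi}/\dim\pi^{K_n}$ satisfy the same bounds. If $f_1$ is a fixed compactly supported pseudo-coefficient of $\pi$, then $I_{\rm disc}(\bar f_1\otimes g_n)$ equals the volume of the orbit of $\pi$ for all large $n$. ∎
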